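\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The SKFI model near the ferromagnet--spin glass boundary]{Free energy fluctuations of the Sherrington--Kirkpatrick model up to and on the ferromagnet--spin glass boundary}
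\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05, 82B44; Secondary: 60B20, 82D30.}
\keywords{Spin glass, Free energy fluctuations, BBP transition, Cavity method.}

\begin{abstract}
We consider the Ising Sherrington--Kirkpatrick model at a fixed inverse temperature $\beta>1$, with a Curie--Weiss coupling $\gamma$. Its spin glass phase is $\gamma<\beta$, while the comparison with the zero-field model due to Dey and Kang covers fixed $\gamma<1$. We prove that the log partition function has the zero-field limit law, on the scale $N^{1/6}$, whenever $N^{1/3}(\beta-\gamma_N)\to\infty$. This is the entire range below the Baik--Ben Arous--P\'ech\'e window. Throughout that window, and in particular on the phase boundary $\gamma=\beta$, we prove that the variance has exact order $N^{1/3}$. The main step bounds the free energy gained from an outlying eigenvalue of the coupling matrix. It rests on a strict Griffiths--Hurst--Sherman inequality for the Parisi equation.
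\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}\label{sec:intro}

Giving the couplings of the Sherrington--Kirkpatrick (SK) model~\cite{SK75} a positive mean produces the SK model with ferromagnetic interaction (SKFI). It has a paramagnetic, a ferromagnetic and a spin glass phase. For spherical spins, Baik and Lee~\cite{BL17} found the limit law of the free energy in all three. For Ising spins, Dey and Kang~\cite{DK26} gave limit laws in the paramagnetic phase, in the ferromagnetic phase and on the line between them. They also compared the model with the zero-field SK model when the ferromagnetic coupling $\gamma$ is less than $1$.

At inverse temperature $\beta>1$ the spin glass phase extends to $\gamma=\beta$, and the comparison in~\cite{DK26} uses an annealed average that is exponentially large once $\gamma>1$. In this paper we treat the whole phase, allowing $\gamma$ to approach $\beta$ at any rate slower than $N^{-1/3}$. We also find the order of the fluctuations on the boundary itself. Neither result loses a logarithm.

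\subsection{The model}
Let $(g_{ij})_{i<j}$ be independent standard Gaussian variables and let $\Sigma_N=\{-1,1\}^N$. For $\gamma\ge0$ put
\[
Z_N(\beta,\gamma)=\sum_{\sigma\in\Sigma_N}\exp\Big(\frac{\beta}{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j+\frac{\gamma}{2N}\Big(\sum_i\sigma_i\Big)^2\Big),
\]
and write $F_N=N^{-1}\ln Z_N$ and $\bar F_N=\E F_N$. We fix $\beta>1$ throughout. The effect of the ferromagnetic term is measured by
\[
\Delta_N(\gamma)=\ln Z_N(\beta,\gamma)-\ln Z_N(\beta,0),
\]
which is nondecreasing in $\gamma$ and lies in $[0,\gamma N/2]$.

\subsection{Limiting free energy and the phase diagram}
Let $F^{SK}(\beta,h)$ be the limiting SK free energy in the field $h$. Chen~\cite{Che14} proved that $\bar F_N(\beta,\gamma)$ tends to the maximum of $F^{SK}(\beta,\gamma\mu)-\gamma\mu^2/2$ over $\mu\in[-1,1]$. Denote the set of maximizers by $\Omega(\beta,\gamma)$.

\begin{prop}\label{prop:phase}
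If $0<\gamma\le\beta$, then $\Omega(\beta,\gamma)=\{0\}$. If $\gamma>\beta$, then $\Omega(\beta,\gamma)=\{-\mu,\mu\}$ for some $\mu>0$.
\end{prop}

The location of the boundary was predicted by Toulouse~\cite{Tou80} and established by Pei~\cite{Pei26}. We claim no novelty for Proposition~\ref{prop:phase}. We include its short derivation because it verifies the hypothesis of the ferromagnetic limit theorem in~\cite{DK26}.

\subsection{Main results}
We use the following theorem from a recent OpenAI preprint.

\begin{thm}[{\cite[Section~1.2]{OAI26b}}]\label{thm:SK}
Let $Y_N=N^{5/6}(F_N(\beta,0)-\bar F_N(\beta,0))$. Then $Y_N$ converges in distribution to a nondegenerate random variable $\mathcal Y_\beta$, and $\sup_N\E e^{c|Y_N|}<\infty$ for some $c>0$.
\end{thm}

In~\cite{OAI26b} the exponential bound is stated with an independent $\mathcal N(0,\beta^2/2)$ variable added to $\ln Z_N$. The two versions are equivalent. Our main result is as follows.

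\begin{thm}\label{thm:main}
Fix $\beta>1$.
\begin{enumerate}[label=\textup{\roman*)}]
\item \textup{(Spin glass regime.)} Suppose $\gamma_N\ge0$ and $N^{1/3}(\beta-\gamma_N)\to\infty$. Then $N^{-1/6}\Delta_N(\gamma_N)\to0$ in $L^p$ for every $p<\infty$, and
\[
N^{5/6}\big(F_N(\beta,\gamma_N)-\bar F_N(\beta,\gamma_N)\big)\overset{d}{\longrightarrow}\mathcal Y_\beta,
\]
with convergence of all moments.
\item \textup{(Phase boundary and critical window.)} Fix $w\ge0$ and $1\le p<\infty$. There are $c,C>0$ such that, for all large $N$ and all $0\le\gamma\le\beta+wN^{-1/3}$,
\[
\|\Delta_N(\gamma)\|_p\le CN^{1/6},\qquad cN^{1/3}\le\var\big(\ln Z_N(\beta,\gamma)\big)\le CN^{1/3}.
\]
Along any such sequence of couplings, $N^{5/6}(F_N-\bar F_N)$ is tight and all its limit laws are nondegenerate. In particular this holds at $\gamma=\beta$.
\item \textup{(Ferromagnetic regime.)} For every fixed $\gamma>\beta$, the variable $\sqrt N(F_N(\beta,\gamma)-\bar F_N(\beta,\gamma))$ converges in distribution to a centered Gaussian with positive variance.
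\end{enumerate}
\end{thm}

Parts (i) and (ii) are the contribution of this paper. Part (iii) is \cite[Theorem~1.4(iii)]{DK26}, whose hypothesis $\Omega=\{-\mu,\mu\}$ with $\mu>0$ is supplied by Proposition~\ref{prop:phase}. Part (i) comes from a quantitative comparison.

\begin{prop}\label{prop:mean}
There is $C=C(\beta)$ such that, for all $N\ge2$ and $0\le\gamma<\beta$,
\[
\E\Delta_N(\gamma)\le C\min\Big\{\frac1{\beta-\gamma},\ \frac{N^{1/6}}{(N^{1/3}(\beta-\gamma))^{1/4}}\Big\}.
\]
\end{prop}

\begin{rem}[What remains open]
The scale $N^{-1/3}$ is the width of the window in which the top eigenvalue of the coupling matrix leaves the Tracy--Widom law~\cite{BBP05,BV13}. We expect that $\Delta_N$ is not $o(N^{1/6})$ in this window, so that the condition in \textup{(i)} is also necessary, but we do not prove it. We do not identify a limit law in \textup{(ii)}, and we do not treat $N^{-1/3}\ll\gamma_N-\beta\ll1$.
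\end{rem}

\subsection{Related results}
\textbf{SK model without external field.} For $\beta>1$, Lopatto~\cite{Lop26} showed that the Parisi measure is supported on an interval $[0,q_\beta]$. Aronow and Lopatto~\cite{AL26} then placed $\var(\ln Z_N(\beta,0))$ between the orders $N^{4/15}$ and $N^{7/15}$. The exponent $1/3$ was obtained in~\cite{OAI26a}, and the limit law in~\cite{OAI26b}.

\textbf{SKFI model.} Dey and Kang~\cite[Proposition~1.5]{DK26} proved $\pr(\Delta_N(\gamma)\ge t)\le e^{-t}/\sqrt{1-\gamma}$ for $\gamma<1$. This was used in \cite[Section~1.5]{OAI26b} to obtain the limit law of Theorem~\ref{thm:main}(i) for fixed $\gamma<1$, which is the closest earlier result. The ferromagnetic theorem of~\cite{DK26} builds on the work of Chen, Dey and Panchenko~\cite{CDP17}.

\textbf{Methods.} We regard the SKFI disorder as a spiked Gaussian matrix, using gauge symmetry as in~\cite{Nis81}. Second moments of likelihood ratios for such matrices are standard; see~\cite{PWBM18}. Inside the window we adapt the reweighting by the spherical partition function, and the accompanying log-concavity argument, of Du and Huang~\cite{DH26}. Recentering the spins on a band follows Subag~\cite{Sub18} and Chen, Panchenko and Subag~\cite{CPS23}. The cavity computation is in the style of~\cite{ASS03,Pan13}, and the idea of deriving Ghirlanda--Guerra identities under a tilt by a fractional power of the partition function goes back to Talagrand~\cite{Tal07}. Our edge estimates use the method of Ledoux and Rider~\cite{LR10}. The new steps are the strict moment inequality of Proposition~\ref{prop:band} and the iteration in Section~\ref{subsec:iteration}.

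\subsection{Organization and notation}
Section~\ref{sec:outlier} states the main estimate, Theorem~\ref{thm:outlier}, and the auxiliary results. Section~\ref{sec:phase} proves Proposition~\ref{prop:phase}, and Section~\ref{sec:proof-outlier} proves Theorem~\ref{thm:outlier}. Section~\ref{sec:proof-main} deduces Proposition~\ref{prop:mean} and Theorem~\ref{thm:main}. The random matrix estimates are proved in Section~\ref{sec:edge}.

Constants $c,C>0$ may change from line to line. They depend only on $\beta$, and on $w$ and $p$ where these appear. We always take $N$ large.

\section{An outlier near the spectral edge}\label{sec:outlier}

\subsection{The main estimate}
Let $W$ be the GOE matrix with $W_{ij}=g_{ij}/\sqrt N$ for $i<j$ and independent diagonal entries of variance $2/N$. For a symmetric matrix $A$ set
\[
\cZ(A)=e^{-N\bar F_N(\beta,0)}\sum_{\sigma\in\Sigma_N}e^{\beta\sigma^\tp A\sigma/2},\qquad X(A)=\ln\cZ(A).
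\]
Then $X(W)=N^{1/6}Y_N+\frac\beta2\tr W$ is centered, and
\begin{equation}\label{eq:Delta}
\Delta_N(\gamma)=X(W+\lambda\one\one^\tp/N)-X(W),\qquad\lambda=\gamma/\beta.
\end{equation}
By Theorem~\ref{thm:SK} we can fix $c_0\in(0,1/4]$ such that
\begin{equation}\label{eq:exp}
\E e^{4\theta_N|X(W)|}\le C,\qquad\theta_N:=c_0N^{-1/6}.
\end{equation}

Let $v$ be a standard Gaussian vector in $\R^N$ independent of $W$. Put $u=v/|v|$ and $\Pi=I-uu^\tp$. For $T\ge0$ define
\[
A_T=\Pi W\Pi+(2+TN^{-2/3})uu^\tp,\qquad\Lambda_\theta(T)=\ln\E\cZ(A_T)^\theta.
\]
The matrix $A_T$ is orthogonally invariant in law and is independent of $|v|$.

\begin{thm}\label{thm:outlier}
For all $T\ge0$ we have $\Lambda_{\theta_N}(T)\le C(1+T^{4/3})$.
\end{thm}

Pushing a GOE eigenvalue to $2+TN^{-2/3}$ costs entropy of order $T^{3/2}$, so a change of measure in~\eqref{eq:exp} leads to the exponent $3/2$. With that exponent, each dyadic scale of the spectrum would contribute $N^{1/6}$ to our bound on $\Delta_N$. The exponent $4/3$ makes the contributions summable.

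\subsection{The Parisi equation}
Let $q_*\in[0,1]$, let $\zeta$ be a probability measure on $[0,q_*]$, and put $\alpha(q)=\zeta([0,q])$. The Parisi equation is
\begin{equation}\label{eq:PDE}
\partial_q\Phi+\frac{\beta^2}2\big(\partial_x^2\Phi+\alpha(q)(\partial_x\Phi)^2\big)=0,\qquad 0\le q\le q_*.
\end{equation}
Write $\Phi_\zeta$ for the solution with $\Phi_\zeta(q_*,x)=\ln(2\cosh x)$. It is even and convex in $x$, and $|\partial_x\Phi_\zeta|\le1$. Its $x$-derivatives of positive order are bounded. Together with $\Phi_\zeta$ itself, they depend continuously on $\zeta$ in the uniform norm~\cite{AC15a}.

\begin{lem}\label{lem:GHS}
For every $\zeta$, we have $\partial_x^3\Phi_\zeta(0,x)<0$ for $x>0$, and $\partial_x^4\Phi_\zeta(0,0)<0$.
\end{lem}

Inequalities of this Griffiths--Hurst--Sherman type appear in~\cite{Lop26,OAI26a}. A proof is given in Section~\ref{sec:phase}.

The next lemma is standard. It combines Talagrand's positivity principle, Panchenko's ultrametricity theorem, approximation by Ruelle probability cascades, and continuity of cavity functionals in the law of the overlap array; see \cite[Section~1.3 and Chapter~2]{Pan13}.

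\begin{lem}\label{lem:RPC}
For each $N$, let $\tau^1,\tau^2,\dots$ be independent samples from a random probability measure $\la\cdot\ra$ on a Euclidean space, and let $Q_{ll'}=\tau^l\cdot\tau^{l'}/N$. Assume that $\sup_N\E\la e^{LQ_{11}}\ra<\infty$ for every $L$. Assume also that, under $\E\la\cdot\ra$, the array $Q$ converges in law to an array $Q^*$ with constant diagonal $q_*\le1$ such that
\begin{equation}\label{eq:GG}
n\E\big[\varphi\,(Q^*_{1,n+1})^p\big]=\E\varphi\;\E(Q^*_{12})^p+\sum_{l=2}^n\E\big[\varphi\,(Q^*_{1l})^p\big]
\end{equation}
for all $n\ge2$, $p\ge1$ and bounded continuous $\varphi=\varphi((Q^*_{ll'})_{l,l'\le n})$. Then the law $\zeta$ of $Q^*_{12}$ is supported in $[0,q_*]$.

Moreover, let $z$ be an independent centered Gaussian field with covariance $\tau\cdot\tau'/N$, and let $\Psi$ be smooth with bounded derivatives. Then $\E\ln\la e^{\Psi(\beta z(\tau))}\ra$ converges to the value at $(0,0)$ of the solution of~\eqref{eq:PDE} with terminal condition $\Psi$.
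\end{lem}

\subsection{Edge estimates}
Let $y_1(\lambda)\ge\dots\ge y_N(\lambda)$ be the eigenvalues of $W+\lambda e_1e_1^\tp$, and write $y=(y_i)$ for their values at $\lambda=0$.

\begin{lem}\label{lem:edge}
The following hold for $1\le k\le N$.
\begin{enumerate}[label=\textup{\roman*)}]
\item If $t\ge N^{-2/3}$, then $\pr(y_1(1+\sqrt t)>2+20t)\le Ce^{-cNt^{3/2}}$.
\item If $t\ge C(k/N)^{2/3}$, then $\pr(y_k<2-t)\le Ce^{-cNt^{3/2}}$.
\item If $CN^{-1/3}\le q\le1$, then $\pr(y_1(1+q)<2+q^2/20)\le e^{-cNq^3}$.
\item If $0\le\lambda<1$, then $D_k:=\sum_{i\le k}(y_i(\lambda)-y_i)$ satisfies
\[
\|D_k\|_2\le C\min\Big\{\Big(\frac kN\Big)^{2/3},\ \frac{k}{N(1-\lambda)}\Big\}.
\]
\end{enumerate}
\end{lem}

Define $\xi_n=(N/n)^{2/3}\big[(y_1-2)_++(2-y_{2n\wedge N})_+\big]$ for $n\le N$. Parts (i) and (ii) give $\pr(\xi_n>x)\le Ce^{-cnx^{3/2}}$ for $x\ge C$. Since $Kx^{4/3}\le\frac c2x^{3/2}+CK^9$, it follows that
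\begin{equation}\label{eq:xi}
\ln\E\exp\big(Kn\xi_n^{4/3}\big)\le CK^9n\quad(K\ge1),\qquad\E\xi_n^{4/3}\le C.
\end{equation}

\section{Proof of Proposition~\ref{prop:phase}}\label{sec:phase}

\begin{proof}[Proof of Lemma~\ref{lem:GHS}]
Suppose first that $\zeta$ has finite support, and write $\Phi=\Phi_\zeta$. The function $M=-\partial_x^3\Phi$ vanishes at $x=0$, equals $\omega:=2\tanh\cdot\sech^2$ at time $q_*$, and solves
\[
\partial_qM+\tfrac{\beta^2}2\partial_x^2M+\beta^2\alpha\,\partial_x\Phi\,\partial_xM+3\beta^2\alpha\,\partial_x^2\Phi\,M=0.
\]
Let $b$ be a Brownian motion and let $d\mathsf x_q=\beta^2\alpha\,\partial_x\Phi(q,\mathsf x_q)\,dq+\beta\,db_q$ with $\mathsf x_0=x>0$. The potential term is nonnegative, so the Feynman--Kac formula gives $M(0,x)\ge\E[\omega(\mathsf x_{q_*});\min_q\mathsf x_q>0]$.

On the positive half-line the drift lies in $[0,\beta^2]$. Hence, if $x+\beta b$ stays positive, then $x+\beta b\le\mathsf x\le x+\beta b+\beta^2$. Using $\cosh(a+\beta^2)\le e^{\beta^2}\cosh a$, and then the reflection principle for the odd function $\omega$, we get
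\[
M(0,x)\ge e^{-2\beta^2}\E\big[\omega(x+\beta b_{q_*});\ \min_q(x+\beta b_q)>0\big]=e^{-2\beta^2}\E\,\omega(x+\beta b_{q_*}).
\]
By continuity this holds for every $\zeta$. The right side is positive for $x>0$ and vanishes at $x=0$. Its derivative at $0$ is positive, because $\E\omega'(\beta b_{q_*})$ equals $\E[b_{q_*}\omega(\beta b_{q_*})]/(\beta q_*)$ if $q_*>0$ and equals $2$ if $q_*=0$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
Take $q_*=1$. The Parisi formula~\cite{Tal06} reads
\[
F^{SK}(\beta,h)=\min_\zeta\Big\{\Phi_\zeta(0,h)-\frac{\beta^2}2\int_0^1q\,\alpha(q)\,dq\Big\},
\]
and the minimizer $\zeta_h$ is unique~\cite{AC15b}. By Lemma~\ref{lem:GHS}, $\partial_x\Phi_\zeta(0,h)/h$ strictly decreases in $h>0$, so $s\mapsto\Phi_\zeta(0,\sqrt s)$ is strictly concave. As the minimum is attained, $s\mapsto F^{SK}(\beta,\sqrt s)$ is strictly concave too.

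The difference $F^{SK}(\beta,h)-F^{SK}(\beta,0)$ lies between the values of $\Phi_\zeta(0,h)-\Phi_\zeta(0,0)$ at $\zeta=\zeta_h$ and at $\zeta=\zeta_0$. By compactness and uniqueness, $\zeta_h\to\zeta_0$ as $h\to0$. The marginal stability of $\zeta_0$ proved in~\cite{Lop26}, evaluated at $q=0$, says that $\beta\,\partial_x^2\Phi_{\zeta_0}(0,0)=1$. So the difference is $(1+o(1))h^2/(2\beta)$.

Thus $F^{SK}(\beta,\gamma\mu)-\gamma\mu^2/2$ is a strictly concave function of $\mu^2$ whose slope at $0$ is $\gamma(\gamma-\beta)/(2\beta)$. This proves both assertions.
\end{proof}

\section{The outlier estimate: proof of Theorem~\ref{thm:outlier}}\label{sec:proof-outlier}

\subsection{Setting and outline of the proof}
We split $\cZ(A_T)$ according to the component of $\sigma$ along $v$. Let $\rho=9\beta^2$. For an integer $0\le j\le2N^{1/12}$, let $I_j=[jN^{-1/12},(j+1)N^{-1/12}]\subset[0,3]$. For $\kappa\in\{1,2,3\}$ define the band partition function
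\[
B_{j,\kappa}=e^{-N\bar F_N(\beta,0)}\sum_{\sigma\in\Sigma_N}\int_{I_j}\exp\Big(\frac\beta2\tau^\tp W\tau+\beta\sum_i(1-\tau_i^2)-\frac{\kappa\rho}N(v\cdot\tau)^2\Big)d\mu,\qquad\tau=\sigma-\mu v.
\]
It decreases in $\kappa$. The first lemma relates it to the outlier model.

\begin{lem}\label{lem:bands}
For $0<\theta\le2\theta_N$ and $T\ge0$,
\[
\E B_{j,1}^\theta\le2e^{\Lambda_\theta(0)},\qquad e^{\Lambda_\theta(T)}\le C\sum_je^{CT(j+1)^2}\,\E B_{j,3}^\theta.
\]
\end{lem}

The next statement improves on Jensen's inequality, and it is where the discreteness of the spins matters. The idea is that tilting the disorder by $B_{j,3}^\theta$ changes the fourth cumulant of each $v_i$ by an amount of order $\theta\mu^4$. This costs entropy of order $N\theta^2\mu^8\asymp j^8$.

\begin{prop}\label{prop:band}
There is $c>0$ such that, for all $0\le j\le2N^{1/12}$ and $\theta_N\le\theta<\theta'\le2\theta_N$, with $\eta=\theta'/\theta-1$,
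\[
\E B_{j,3}^\theta\le e^{1-c\eta j^8}\big(\E B_{j,1}^{\theta'}\big)^{\theta/\theta'}.
\]
\end{prop}

These two results bound $\Lambda_\theta(T)$ in terms of $\Lambda_{\theta'}(0)$. To close the argument we bound $\Lambda_\theta(0)$ in terms of $\Lambda_\theta(T)$, with a small coefficient. Let $U$ be a Haar orthogonal matrix, and for $x\in\R^N$ put
\[
f(x)=\E_UX(U\diag(x)U^\tp),\qquad G_\theta(x)=\ln\E_U\cZ(U\diag(x)U^\tp)^\theta.
\]
Both functions are convex, symmetric and nondecreasing in each coordinate, and $\theta f\le G_\theta$. If $A$ is orthogonally invariant in law and has spectrum $x$, then $\E X(A)=\E f(x)$ and $\E\cZ(A)^\theta=\E e^{G_\theta(x)}$.

In what follows $n$ runs over the powers of two in $[1,N]$. The vector $\one_n\in\R^N$ has its first $n$ coordinates equal to $1$ and the others equal to $0$.

\begin{lem}\label{lem:spectral}
Recall that $y$ is the spectrum of $W$.
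\begin{enumerate}[label=\textup{\roman*)}]
\item Let $x_1\ge\dots\ge x_N$ and $b_n\ge0$ satisfy $\sum_{i\le k}(x_i-y_i)\le nb_n$ whenever $n\le k<2n$ and $k\le N$. Let $\pi_n>0$ have sum $\pi\le1$. Then, for $\phi=f$ and for $\phi=G_\theta$,
\[
\phi(x)\le(1-\pi)\phi(y)+\sum_n\pi_n\,\phi\big(y+(b_n/\pi_n)\one_n\big).
\]
\item Suppose that $\theta\le1$, $K\ge1$, and $\Lambda_\theta(T)\le a+K(1+T^{4/3})$ for all $T\ge0$. Then there is a random variable $\Theta$ with $\E e^\Theta\le e^a$ such that, simultaneously for all $n$ and all $\delta\ge0$,
\[
G_\theta(y+\delta\one_n)\le\Theta+CK\big(n+n\xi_n^{4/3}+(N^{2/3}\delta)^{4/3}\big).
\]
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem~\ref{thm:outlier}}\label{subsec:iteration}
\begin{proof}[Proof, assuming Lemmas~\ref{lem:bands} and~\ref{lem:spectral} and Proposition~\ref{prop:band}]
Let $\theta,\theta',\eta$ be as in Proposition~\ref{prop:band}, so that $\eta\le1$. That proposition and Lemma~\ref{lem:bands} give
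\begin{equation}\label{eq:growth}
\Lambda_\theta(T)\le\Lambda_{\theta'}(0)_++C+\ln\sum_{j\ge0}e^{CT(j+1)^2-c\eta j^8}\le\Lambda_{\theta'}(0)_++\frac C\eta(1+T^{4/3}).
\end{equation}
In the last step we used $CTj^2\le\frac c2\eta j^8+C'\eta^{-1/3}T^{4/3}$.

Let $x$ be the ordered spectrum of $A_0$. By interlacing, $x_1\le\max(2,y_1)$ and $x_i\le y_{i-1}$ for $i\ge2$. So $\sum_{i\le k}(x_i-y_i)\le\max(2,y_1)-y_k$, and Lemma~\ref{lem:spectral}(i) applies with
\[
b_n=n^{-1}(n/N)^{2/3}\xi_n,\qquad\pi_n=2^{-11}n^{-13/12},\qquad\pi\le2^{-10}.
\]
Here $(N^{2/3}b_n/\pi_n)^{4/3}=Cn\xi_n^{4/3}$. Lemma~\ref{lem:spectral}(ii) and~\eqref{eq:growth} therefore give
\[
G_\theta(x)\le(1-\pi)G_\theta(y)+\pi\Theta+\sum_n\pi_n\frac{Cn}\eta\big(1+\xi_n^{4/3}\big),\qquad\ln\E e^\Theta\le\Lambda_{\theta'}(0)_+.
\]
Exponentiate and apply H\"older's inequality with the weights $1/2$, $\pi$ and $(\pi_n)$, whose total is at most $1$. By Jensen's inequality and~\eqref{eq:exp}, $\E e^{2(1-\pi)G_\theta(y)}\le\E\cZ(W)^{2(1-\pi)\theta}\le C$. By~\eqref{eq:xi} and $\sum_nn\pi_n\le C$, we obtain
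\begin{equation}\label{eq:contract}
\Lambda_\theta(0)_+\le2^{-10}\Lambda_{\theta'}(0)_++C\eta^{-9}.
\end{equation}

Now let $\vartheta_m=(2-2^{-m})\theta_N$ and $a_m=\Lambda_{\vartheta_m}(0)_+$ for $m\ge0$. Since $\vartheta_{m+1}/\vartheta_m-1\ge2^{-m-2}$, inequality~\eqref{eq:contract} gives $a_m\le2^{-10}a_{m+1}+C2^{9m}$. For fixed $N$ the sequence $(a_m)$ is bounded by $\Lambda_{2\theta_N}(0)_+<\infty$. Iterating, we find $a_1\le C\sum_{m\ge0}2^{-m}\le C$. The theorem follows from~\eqref{eq:growth} with $\theta=\vartheta_0$ and $\theta'=\vartheta_1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bands}}
Here and below we use two forms of Jensen's inequality. Suppose a partition function $B$ becomes $B'$ when an independent centered Gaussian field $\Gamma$ is added to its Hamiltonian. Let $B''$ be obtained by adding $\frac12\var\Gamma$ instead. For $0<\theta\le1$,
\begin{equation}\label{eq:Jensen}
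B^\theta\le\E_\Gamma(B')^\theta\le(B'')^\theta.
\end{equation}
The first inequality holds because $(B')^\theta$ is convex in $\Gamma$, and the second because $t\mapsto t^\theta$ is concave.

\begin{proof}
Write $\tau=\Pi\sigma+ru$, where $r=u\cdot\tau$. The exponent in $B_{j,\kappa}$ equals
\[
\frac\beta2\sigma^\tp A_0\sigma+\Gamma-\beta r^2-\kappa\rho r^2\frac{|v|^2}N,\qquad\Gamma=\beta r\,u^\tp W\Pi\sigma+\frac\beta2r^2u^\tp Wu.
\]
Given $v$, the field $\Gamma$ is centered Gaussian and independent of $A_0$. Since $r^2\le2N+18|v|^2$,
\[
\tfrac12\var\Gamma\le\tfrac12\beta^2r^2\Big(1+\frac{r^2}{2N}\Big)\le\beta^2r^2\Big(1+\frac{9|v|^2}{2N}\Big).
\]
This is at most $\rho r^2|v|^2/N$ if $|v|^2\ge N/4$, and at most $CN$ otherwise. The latter event is independent of $A_0$ and has probability at most $e^{-cN}$. By~\eqref{eq:Jensen}, $\E B_{j,1}^\theta\le(1+e^{C\theta N-cN})e^{\Lambda_\theta(0)}$, which proves the first claim.

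For the second, we may restrict to the event $N/4\le|v|^2\le4N$ at the cost of a factor $2$. There $\hat\mu(\sigma):=v\cdot\sigma/|v|^2$ lies in $[-2,2]$. Let $\cZ_j$ be the part of $\cZ(A_0)$ coming from $\hat\mu(\sigma)\in I_j$. For such $\sigma$ we have $(u\cdot\sigma)^2\le4N^{5/6}(j+1)^2$. The symmetry $\sigma\mapsto-\sigma$ and the subadditivity of $t\mapsto t^\theta$ give
\[
\cZ(A_T)^\theta\le2\sum_je^{CT(j+1)^2}\cZ_j^\theta.
\]
If $\hat\mu(\sigma)\in I_j$, the points of $I_j$ within $1/N$ of $\hat\mu(\sigma)$ form a set of length at least $1/N$, and on this set $r^2\le4/N$. So~\eqref{eq:Jensen} gives $\E[B_{j,3}^\theta\mid v,A_0]\ge(\cZ_j/(CN))^\theta$. Finally, $(CN)^\theta$ is bounded.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:band}}
\begin{proof}
The number $d=\frac\theta{\theta'}\ln\E B_{j,1}^{\theta'}-\ln\E B_{j,3}^\theta$ is finite by Lemma~\ref{lem:bands} and nonnegative by Jensen's inequality. If the proposition fails, there is a sequence of parameters $(N,j,\theta,\theta')$ along which
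\[
d+1=o(\eta j^8).
\]
All limits below are taken along this sequence or a subsequence. Necessarily $\eta j^8$, $j$ and $N$ tend to infinity. Put $\mu_0=jN^{-1/12}$, and assume that $\mu_0\to\mu_*\in[0,2]$. Note that $\mu/\mu_0\to1$ uniformly on $I_j$, and that
\begin{equation}\label{eq:scales}
j^8\asymp N\theta^2\mu_0^8,\qquad j^8\le CN^{2/3},\qquad\theta N\mu_0^2\ge cN^{1/6}j^8.
\end{equation}

\emph{Step 1: the tilted measure.} Define $s>0$ by $\theta s^2=(\eta j^8)^{1/2}$. Then $\theta s^2\to\infty$ and $s^2\le C\sqrt N$. Let $(H_p)_{p\ge1}$ be centered Gaussian fields on $\Sigma_N$ with covariances $s^24^{-p}(\sigma\cdot\sigma'/N)^p$, independent of each other and of $(v,W)$. Put $H=\sum_px_pH_p$ with $x_p\in[1,2]$. The numbers $x_p$ will be chosen in Step~3, and until then all bounds are uniform in them.

Let $B_\kappa$ be $B_{j,\kappa}$ with $H(\sigma)$ added to the exponent. By~\eqref{eq:Jensen},
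\begin{equation}\label{eq:flat}
\frac\theta{\theta'}\ln\E B_2^{\theta'}-\ln\E B_3^\theta\le\frac\theta{\theta'}\ln\E B_1^{\theta'}-\ln\E B_3^\theta\le d+\theta s^2=o(\eta j^8).
\end{equation}
Let $d\hP=B_3^\theta\,d\pr/\E B_3^\theta$, and let $\la\cdot\ra$ be the Gibbs average over $(\sigma,\mu)$ associated with $B_3$. By Jensen's inequality and~\eqref{eq:flat}, the relative entropy satisfies
\begin{equation}\label{eq:entropy}
\mathrm{KL}(\hP\,|\,\pr)\le\frac1\eta\ln\frac{\E B_3^{\theta'}}{(\E B_3^\theta)^{1+\eta}}=o(j^8).
\end{equation}
With $S=v\cdot\tau/(N\mu_0)$, we also have
\[
\hE\big\la e^{\theta\rho N\mu_0^2S^2}\big\ra\le\hE\big\la e^{\rho N\mu_0^2S^2}\big\ra^\theta=\frac{\E B_2^\theta}{\E B_3^\theta}\le e^{o(j^8)}.
\]
We conclude that
\begin{equation}\label{eq:conc}
\hE\Big|\frac{|v|^2}N-1\Big|\to0,\qquad\hE\big\la e^{N^{1/6}S^2}\big\ra\to1.
\end{equation}
The first limit follows from the entropy inequality, because~\eqref{eq:entropy} is $o(N)$. The second follows from Jensen's inequality and~\eqref{eq:scales}.

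The coordinates of $v$ are independent under $\pr$ and exchangeable under $\hP$. So the relative entropy of $v_1$ alone is $o(j^8/N)$. Let $\varrho$ be the density of $v_1$ under $\hP$ with respect to the standard Gaussian law. Pinsker's inequality and~\eqref{eq:scales} give
\begin{equation}\label{eq:Pinsker}
\E|\varrho(v_1)-1|=o(\theta\mu_0^4).
\end{equation}
We shall compute $\varrho$ and contradict this bound.

\emph{Step 2: removing the first spin.} A subscript $-$ on a vector denotes deletion of its first coordinate. Write $H(\sigma)=H^e(\sigma_-)+\sigma_1H^o(\sigma_-)$, and likewise for each $H_p$. The law of $H$ is invariant under flipping $\sigma_1$, so $H^e$ and $H^o$ are independent. Also $\var H^o\le Cs^2/N\to0$.

Define $B_\kappa^-$ like $B_\kappa$, using only the coordinates $2,\dots,N$ and the perturbation $H^e$. Let $\hP_-$ and $\la\cdot\ra_-$ be the tilted measure and the Gibbs average associated with $B_3^-$. Put $S_-=v_-\cdot\tau_-/(N\mu_0)$ and $z=\sum_{i\ge2}W_{1i}\tau_i$. In terms of $t=\mu_0v_1$ we have $\tau_1=\sigma_1-t\mu/\mu_0$ and $B_3=B_3^-\la\sum_{\sigma_1}e^V\ra_-$, where
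\begin{equation}\label{eq:V}
V=\beta\tau_1z+\beta(1-\tau_1^2)+\frac\beta2W_{11}\tau_1^2+\sigma_1H^o-6\rho\,t\tau_1S_--\frac{3\rho\,t^2\tau_1^2}{N\mu_0^2}.
\end{equation}

We claim that
\begin{equation}\label{eq:transfer}
\E(B_2^-)^{\theta'}\le C\,\E B_1^{\theta'},\qquad\E B_3^\theta\le C\,\E(B_3^-)^\theta.
\end{equation}
For the first bound, restrict $\E B_1^{\theta'}$ to $|v_1|\le1$. There $|\tau_1|\le4$ and $(v\cdot\tau)^2\le2(v_-\cdot\tau_-)^2+32$. Then remove $H^o$ and the first row of $W$ by the lower bound in~\eqref{eq:Jensen}. For the second, note that the event $\{|v_1|\le1,\ |v|^2\le4N\}$ eventually has $\hP$-probability at least $1/2$, by~\eqref{eq:conc} and~\eqref{eq:Pinsker}. For $v$ in this event, $V$ is a Gaussian field with bounded mean and variance, independent of $B_3^-$ and $\la\cdot\ra_-$. So the upper bound in~\eqref{eq:Jensen} applies.

By~\eqref{eq:transfer}, the left side of~\eqref{eq:flat} remains $o(\eta j^8)$ when $B_\kappa$ is replaced by $B_\kappa^-$. The proof of~\eqref{eq:conc} used nothing else, and so
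\begin{equation}\label{eq:conc-}
\hE_-\Big|\frac{|v_-|^2}N-1\Big|\to0,\qquad\hE_-\big\la e^{N^{1/6}S_-^2}\big\ra_-\to1.
\end{equation}
For replicas from $\la\cdot\ra_-$, let $R_{ll'}=\sigma_-^l\cdot\sigma_-^{l'}/N$ and $Q_{ll'}=\tau_-^l\cdot\tau_-^{l'}/N$. With superscripts denoting replicas,
\[
Q_{ll'}=R_{ll'}-\mu_0\big(\mu^lS_-^{l'}+\mu^{l'}S_-^l\big)-\mu^l\mu^{l'}|v_-|^2/N.
\]
It follows that
\begin{equation}\label{eq:Q}
Q_{11}\le1+12|S_-^1|,\qquad Q_{ll'}-(R_{ll'}-\mu_*^2)\to0\quad\text{in probability under }\hE_-\la\cdot\ra_-.
\end{equation}

\emph{Step 3: Ghirlanda--Guerra identities.} The covariance of $H_p^e$ at replicas $l,l'$ is $s^24^{-p}C_{ll'}$, where $C_{ll'}=\frac12[(R_{ll'}+1/N)^p+(R_{ll'}-1/N)^p]$. In particular $C_{11}$ is constant. If $\varphi$ is a bounded function of $(R_{ll'})_{l,l'\le m}$, Gaussian integration by parts gives
\begin{equation}\label{eq:IBP}
\hE_-\la\varphi H_p^e(\sigma_-^1)\ra_-=x_ps^24^{-p}\,\hE_-\Big\la\varphi\Big(\sum_{l\le m}C_{1l}-(m-\theta)C_{1,m+1}\Big)\Big\ra_-.
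\end{equation}
In particular $|\hE_-\la H_p^e\ra_-|\le4^{1-p}s^2$. Let $\mathcal V_p$ be the variance of $H_p^e$ under $\hE_-\la\cdot\ra_-$. Direct differentiation gives
\[
\partial_{x_p}\hE_-\la H_p^e\ra_-=\hE_-\big[\la(H_p^e)^2\ra_--\la H_p^e\ra_-^2\big]+\theta\var_{\hP_-}\la H_p^e\ra_-\ge\theta\mathcal V_p.
\]
Hence the average of $\sum_p\mathcal V_p$ over independent uniform $x_p\in[1,2]$ is at most $Cs^2/\theta$. We choose $(x_p)$ so that $\sum_p\mathcal V_p\le Cs^2/\theta=o(s^4)$.

The left side of~\eqref{eq:IBP} is then $\hE_-\la\varphi\ra_-\,\hE_-\la H_p^e\ra_-+o(s^2)$. Evaluate $\hE_-\la H_p^e\ra_-$ by~\eqref{eq:IBP} with $m=1$, cancel the terms containing $C_{11}$, and recall that $\theta\to0$. This shows that every limit in law of the array $R$ satisfies~\eqref{eq:GG}. These identities are preserved when a constant is subtracted from all entries. By~\eqref{eq:conc-} and~\eqref{eq:Q}, Lemma~\ref{lem:RPC} therefore applies to $Q$ along a subsequence, with $q_*=1-\mu_*^2$ and some measure $\zeta$. Here $q_*\ge0$, because $Q_{11}\ge0$.

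\emph{Step 4: the law of $v_1$.} Regard $t$ in~\eqref{eq:V} as a parameter, and for $b\in\R$ set
\[
\Upsilon(t,b)=\ln\Big\la\sum_{\sigma_1}e^{V+b\sigma_1}\Big\ra_-,\qquad\psi_N(t,b)=\frac1\theta\,\hE_-\big[e^{\theta\Upsilon(t,b)}-1\big].
\]
With $c_N=\E(B_3^-)^\theta/\E B_3^\theta$, the definitions give, for $a\in\R$,
\begin{equation}\label{eq:density}
\varrho(a)=c_N\big(1+\theta\psi_N(\mu_0a,0)\big),\qquad\varrho(a)\,\hE\big[\la\sigma_1\ra\mid v_1=a\big]=c_N\,\partial_b\psi_N(\mu_0a,0).
\end{equation}

The function $V$ is a polynomial in $t$ of degree at most four. Its coefficients are bounded by $C\Xi$, where $\Xi=1+|z|+|W_{11}|+|H^o|+|S_-|$. Under $\hP_-$, the first row of $W$ and the field $H^o$ keep their Gaussian laws and are independent of $\la\cdot\ra_-$. So~\eqref{eq:conc-} and~\eqref{eq:Q} show that $\hE_-\la e^{L\Xi}\ra_-$ is bounded for each $L$.

On compact sets of $(t,b)$, both $e^{|\Upsilon|}$ and any given derivative of $\Upsilon$ are at most $\la e^{L\Xi}\ra_-$ for a suitable $L$. Indeed, the derivatives are polynomials in ratios of Gibbs averages, and Jensen's inequality controls the denominators. Consequently $\psi_N$ and each of its derivatives are locally bounded, uniformly along the sequence.

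The same bounds give $\psi_N-\hE_-\Upsilon\to0$. They also allow us, with an error $o(1)$ in $\hE_-\Upsilon$, to replace $\mu/\mu_0$ by $1$ and to discard the last four terms of~\eqref{eq:V}, which tend to zero in every $L^p$. After these changes $\sum_{\sigma_1}e^{V+b\sigma_1}=e^{\Psi(\beta z)}$, with
\[
\Psi(x)=\ln\big(2\cosh(x+2\beta t+b)\big)-tx-\beta t^2.
\]
Let $\chi(q)=\int_q^{q_*}\alpha$. Substitution shows that the solution of~\eqref{eq:PDE} with terminal condition $\Psi$ is
\[
\Phi_\zeta\big(q,\,x+2\beta t+b-\beta^2t\chi(q)\big)-tx+\tfrac12\beta^2t^2\chi(q)-\beta t^2.
\]
Put $h=2\beta-\beta^2\chi(0)$. Lemma~\ref{lem:RPC} now yields
\begin{equation}\label{eq:psi}
\psi_N(t,b)\longrightarrow\psi(t,b):=\Phi_\zeta(0,ht+b)-\tfrac12ht^2.
\end{equation}
By the derivative bounds, this convergence holds locally uniformly together with all derivatives. Comparing~\eqref{eq:density} with~\eqref{eq:Pinsker}, we also get $c_N\to1$.

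\emph{Step 5: the contradiction.} Let $\varphi$ be smooth and compactly supported. By~\eqref{eq:density} and four integrations by parts,
\[
\int\varphi''''(a)(\varrho(a)-1)\,da=c_N\theta\mu_0^4\int\varphi(a)\,\partial_t^4\psi_N(\mu_0a,0)\,da.
\]
The left side is $o(\theta\mu_0^4)$ by~\eqref{eq:Pinsker}. Hence $\int\varphi(a)\,\partial_t^4\psi(\mu_*a,0)\,da=0$ for all such $\varphi$. Whether or not $\mu_*$ vanishes, this forces
\[
0=\partial_t^4\psi(0,0)=h^4\,\partial_x^4\Phi_\zeta(0,0).
\]
By Lemma~\ref{lem:GHS} we must have $h=0$. By~\eqref{eq:psi}, $\partial_t\partial_b\psi_N$ then tends to $0$ locally uniformly.

On the other hand, \eqref{eq:conc} and exchangeability give $\hE v_1^2\to1$ and $\mu_0^{-1}\hE\la v_1\tau_1\ra=\hE\la S\ra\to0$. Since $\sigma_1=\tau_1+\mu v_1$, it follows that
\begin{equation}\label{eq:response}
\mu_0^{-1}\,\hE\big[v_1\la\sigma_1\ra\big]\to1.
\end{equation}
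The event $|\mu_0v_1|>2$ contributes at most $\frac12\hE v_1^2\to\frac12$ to this expression. By~\eqref{eq:density} and the symmetry of the Gaussian law, its complement contributes
\[
\frac{c_N}{\mu_0}\E\Big[v_1\big(\partial_b\psi_N(\mu_0v_1,0)-\partial_b\psi_N(0,0)\big);\ |\mu_0v_1|\le2\Big]\le c_N\sup_{|t|\le2}|\partial_t\partial_b\psi_N(t,0)|\to0.
\]
This contradicts~\eqref{eq:response}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spectral}}
\begin{proof}
(i) The vector $y+\sum_nb_n\one_n$ is nonincreasing, and its partial sums dominate those of $x$. A convex, symmetric, nondecreasing function respects weak majorization \cite[Chapter~3]{MOA11}. So $\phi(x)\le\phi(y+\sum_nb_n\one_n)$, and convexity gives the claim.

(ii) Let $P$ be the projection onto the first $n$ coordinates. Put
\[
D=\diag(y_n,\dots,y_n,y_{n+1},\dots,y_N),\qquad r=y_1+\delta-y_n,
\]
so that $\diag(y+\delta\one_n)\preceq D+rP$. Choose a $\frac12$-net $\mathcal M$ of the unit sphere in the range of $P$, with $|\mathcal M|\le5^n$. Every $x\in\R^N$ satisfies $|Px|^2\le2\max_{e\in\mathcal M}(e\cdot x)^2$. Therefore
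\[
\cZ\big(U(D+rP)U^\tp\big)^\theta\le\sum_{e\in\mathcal M}\cZ\big(U(D+2r\,ee^\tp)U^\tp\big)^\theta.
\]
The spectrum of each matrix $D+2r\,ee^\tp$ is coordinatewise at most $(y_n+2r,y_2,\dots,y_N)$. Also $y_n+2r\le2+2(n/N)^{2/3}\xi_n+2\delta$. Writing $\mathcal G(T)=G_\theta(2+TN^{-2/3},y_2,\dots,y_N)$, we get
\begin{equation}\label{eq:net}
G_\theta(y+\delta\one_n)\le n\ln5+\mathcal G\big(2n^{2/3}\xi_n+2N^{2/3}\delta\big).
\end{equation}

By interlacing, the eigenvalues of the compression of $W$ to $u^\perp$ dominate $(y_2,\dots,y_N)$. Hence $\E e^{\mathcal G(T)}\le e^{\Lambda_\theta(T)}$ for deterministic $T$. Define
\[
\Theta=\ln\sum_{m\ge1}\exp\big(\mathcal G(m)-3Km^{4/3}\big).
\]
Then $\E e^\Theta\le e^a\sum_{m\ge1}e^{-m}\le e^a$. Since $\mathcal G$ is nondecreasing, $\mathcal G(T)\le\Theta+3K(T+1)^{4/3}$ for all $T\ge0$ at once. Insert this into~\eqref{eq:net}.
\end{proof}

\section{The spin glass regime and the boundary: proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

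\subsection{Planted laws}
For $|x|^2=N$, the density of $W+\lambda xx^\tp/N$ with respect to the law of $W$ is
\[
L_x=\exp\big(\tfrac\lambda2x^\tp Wx-\tfrac14\lambda^2N\big),\qquad\text{and}\qquad\E L_xL_{x'}=e^{\lambda^2(x\cdot x')^2/(2N)}.
\]
Let $L^c$ and $L^s$ be the averages of $L_x$ over the cube and over the sphere of radius $\sqrt N$. Write $\pr^c$ and $\pr^s$ for the laws on matrices with these densities. The spectrum has the law of $y(\lambda)$ under both. The law $\pr^s$ is that of $W+\lambda uu^\tp$ and is orthogonally invariant.

The function $X$ is unchanged by conjugation with a diagonal sign matrix. So $X(W+\lambda\one\one^\tp/N)$ has the law of $X$ under $\pr^c$. In particular, $\E\Delta_N(\gamma)=\E^cX$ by~\eqref{eq:Delta}.

\begin{lem}\label{lem:planted}
The two laws compare as follows.
\begin{enumerate}[label=\textup{\roman*)}]
\item If $0\le\lambda<1$, then $\E(L^c-L^s)^2\le N^{-1}(1-\lambda)^{-5/2}$.
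\item If $\lambda=1+wN^{-1/3}$ with $w\ge0$ fixed, then $\pr^c(E)\le C\,\pr^s(E)^{1/2}+Ce^{-N^{1/5}}$ for every event $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By rotation invariance $\E L^cL^s=\E(L^s)^2$, so the left side equals $\E(L^c)^2-\E(L^s)^2$. For independent uniform $x,x'$, the $2k$-th moment of $x\cdot x'/\sqrt N$ is at most $(2k-1)!!$ on the cube. On the sphere it equals
\[
(2k-1)!!\prod_{i<k}(1+2i/N)^{-1}\ge(2k-1)!!\,\big(1-k(k-1)/N\big).
\]
Expanding the exponential, we bound the difference by
\[
\frac1N\sum_kk(k-1)\frac{(2k-1)!!}{2^kk!}\lambda^{2k}=\frac{3\lambda^4}{4N}(1-\lambda^2)^{-5/2}.
\]

(ii) Let $\mathcal E$ be the set of matrices whose top eigenvalue is at most $2+N^{-1/2}/40$ and for which $L^s\ge e^{-N^{1/5}}$. This set depends only on the spectrum. By Lemma~\ref{lem:edge}(i) and the bound $\pr^s(L^s<a)\le a$,
\[
1-\pr^c(\mathcal E)=1-\pr^s(\mathcal E)\le Ce^{-N^{1/5}}.
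\]
By Cauchy--Schwarz it is enough to prove $\E[(L^c)^2/L^s;\mathcal E]\le C$.

Following~\cite{DH26}, for $q\in[-1,1]$ put
\[
W_q=W+\lambda(1+q)e_1e_1^\tp+\lambda(1-q)e_2e_2^\tp,
\]
and define $\mathcal K(q)=\E[1/L^s(W_q)]$ and $\mathcal K_{\mathcal E}(q)=\E[1/L^s(W_q);W_q\in\mathcal E]$. Let $p^c$ be the mass function of $x\cdot x'/N$ on the cube, and let $p^s$ be its density on the sphere. A Gaussian shift and a rotation give
\begin{equation}\label{eq:reweight}
\E\Big[\frac{(L^c)^2}{L^s};\mathcal E\Big]=\sum_qp^c(q)e^{\lambda^2Nq^2/2}\mathcal K_{\mathcal E}(q),\qquad1=\int_{-1}^1p^s(q)e^{\lambda^2Nq^2/2}\mathcal K(q)\,dq.
\end{equation}
The function $1/L^s$ is log-concave. By Pr\'ekopa's theorem so is $\mathcal K$, and being even it decreases in $|q|$. Since $L^s$ is monotone in the matrix order, $\mathcal K\le\E[1/L^s(W+\lambda e_1e_1^\tp)]=1$.

For $|q|\le N^{-1/4}$, Stirling's formula gives $p^c(q)\le CN^{-1/2}e^{-Nq^2/2}$ and $p^s(q)\ge cN^{1/2}e^{-Nq^2/2}$. So a summand in~\eqref{eq:reweight} with $2/N\le|q|\le N^{-1/4}$ is at most $C$ times the part of the integral over $[|q|-2/N,|q|]$. These summands have bounded total, and so do the at most two summands with $|q|<2/N$.

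For $|q|>N^{-1/4}$, Lemma~\ref{lem:edge}(iii) gives $\mathcal K_{\mathcal E}(q)\le e^{N^{1/5}-cN|q|^3}$. Hoeffding's inequality gives $p^c(q)e^{\lambda^2Nq^2/2}\le e^{CN^{2/3}q^2}$. In this range both $N^{1/5}$ and $N^{2/3}q^2$ are $o(N|q|^3)$. The remaining summands therefore total at most $(N+1)e^{-cN^{1/4}}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
\begin{proof}
For the bound on $\Delta_N$, monotonicity lets us take $\lambda=1+wN^{-1/3}$ with $w\ge1$. The matrices $W+\lambda uu^\tp$ and $A_T$ have the same compression to $u^\perp$. By interlacing, the spectrum of the first is dominated by that of the second whenever its top eigenvalue is at most $2+TN^{-2/3}$. Conjugating the two diagonal matrices of eigenvalues by the same independent Haar matrix, we obtain
\[
\pr^s(X>xN^{1/6})\le\pr\big(y_1(\lambda)>2+TN^{-2/3}\big)+\pr\big(X(A_T)>xN^{1/6}\big).
\]
Take $T=x^{2/3}$ with $x$ large. By Lemma~\ref{lem:edge}(i) and Theorem~\ref{thm:outlier}, the right side is at most $Ce^{-cx}+\exp(C+Cx^{8/9}-c_0x)\le Ce^{-cx}$. Lemma~\ref{lem:planted}(ii), with~\eqref{eq:Delta} and~\eqref{eq:exp}, now gives
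\[
\pr\big(\Delta_N>xN^{1/6}\big)\le Ce^{-cx}+Ce^{-N^{1/5}}\qquad(x\ge0).
\]
Since $0\le\Delta_N\le CN$, this proves $\|\Delta_N\|_p\le CN^{1/6}$.

For any $\gamma$ in the stated range,
\begin{equation}\label{eq:decomp}
N^{5/6}\big(F_N(\beta,\gamma)-\bar F_N(\beta,\gamma)\big)=Y_N+N^{-1/6}\big(\Delta_N(\gamma)-\E\Delta_N(\gamma)\big).
\end{equation}
Tightness and the upper bound on the variance follow. The right side of~\eqref{eq:decomp} is centered and is at least $Y_N-C$. So the lower bound on the variance and nondegeneracy both follow once we show that $\liminf_N\pr(Y_N>t)>0$ for every $t$.

Let $\mathsf N$ be the standard Gaussian distribution function. Since $Y_N$ is a convex function of the Gaussian couplings, $t\mapsto\mathsf N^{-1}(\pr(Y_N\le t))$ is concave by Ehrhard's inequality~\cite{Ehr83}. As $\mathcal Y_\beta$ is nondegenerate, its distribution function has continuity points $t_0<t_1$ at which it takes values in $(0,1)$. The concave functions converge to finite limits at these two points. At each fixed $t>t_1$ they are therefore bounded above for large $N$, which is what we needed.
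\end{proof}

\subsection{Proofs of Proposition~\ref{prop:mean} and Theorem~\ref{thm:main}(i)}
\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Bounded values of $N$ are covered by $\Delta_N\le\beta N/2$. Put $\eps=1-\lambda=(\beta-\gamma)/\beta$. If $\eps\le N^{-1/3}$, the claim follows from Theorem~\ref{thm:main}(ii). So assume $\eps>N^{-1/3}$. By Lemma~\ref{lem:planted}(i) and~\eqref{eq:exp},
\[
|\E^cX-\E^sX|\le CN^{1/6}N^{-1/2}\eps^{-5/4}\le C\eps^{-1/4}.
\]
It remains to bound $\E^sX$ by $C/\eps$ and by $CN^{1/12}\eps^{-1/4}$.

\emph{The first bound.} Let $M=W+\lambda uu^\tp$, with top unit eigenvector $u_*$ and Gibbs average $\la\cdot\ra_M$. Given $M$, the vector $u$ has density proportional to $e^{\lambda Nu^\tp Mu/2}$ on the unit sphere. Thus $\E[uu^\tp\mid M]$ is diagonal in the eigenbasis of $M$. Exchanging two coordinates in this basis shows that its largest entry is the one belonging to $u_*$. Hence
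\[
\frac d{d\lambda}\E X(M)=\frac\beta2\E\big\la\sigma^\tp\E[uu^\tp\mid M]\sigma\big\ra_M\le\frac{\beta N}2\E(u\cdot u_*)^2=\frac{\beta N}2\frac d{d\lambda}\E y_1(\lambda).
\]
Integrating and using Lemma~\ref{lem:edge}(iv), we get $\E^sX\le\frac12\beta N\,\E D_1\le C/\eps$.

\emph{The second bound.} Apply Lemma~\ref{lem:spectral}(i) to $f$ and $x=y(\lambda)$, with
\[
b_n=\frac{D_{2n\wedge N}}n,\qquad r_n=\min\Big\{1,\Big(\frac n{N\eps^3}\Big)^{1/3}\Big\},\qquad\pi_n=\tfrac12r_nn^{-13/12}.
\]
Lemma~\ref{lem:edge}(iv) gives $\|N^{2/3}b_n/\pi_n\|_2\le Cn^{3/4}$. By Theorem~\ref{thm:outlier}, Lemma~\ref{lem:spectral}(ii) applies with $\theta=\theta_N$, $a=0$ and $K=C$. Together with~\eqref{eq:xi}, it gives $\E G_{\theta_N}(y+(b_n/\pi_n)\one_n)\le Cn$. Since $\E f(y)=0$ and $f\le G_{\theta_N}/\theta_N$,
\[
\E^sX=\E f(y(\lambda))\le CN^{1/6}\sum_nr_nn^{-1/12}\le CN^{1/6}(N\eps^3)^{-1/12}.
\]
In the last step we summed two geometric series, one on each side of $n=N\eps^3$.
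\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Proposition~\ref{prop:mean}, $N^{-1/6}\Delta_N(\gamma_N)\to0$ in $L^1$. By part (ii) this sequence is bounded in every $L^p$, so it tends to zero in every $L^p$. The conclusion follows from~\eqref{eq:decomp} and Theorem~\ref{thm:SK}.
\end{proof}

\section{Proof of Lemma~\ref{lem:edge}}\label{sec:edge}

We use the tridiagonal model~\cite{DE02}. An orthogonal transformation fixing $e_1$ turns $W$ into a Jacobi matrix $J$ with independent entries. Its diagonal entries are $a_i\sim\mathcal N(0,2/N)$ and its off-diagonal entries are $b_i\sim\chi_{N-i}/\sqrt N$. The $y_i(\lambda)$ are the eigenvalues of $J+\lambda e_1e_1^\tp$. With $b_0=1$, $b_N=0$ and $\varphi_{N+1}=0$,
\begin{equation}\label{eq:form}
\mathcal Q(\varphi):=\varphi^\tp(2-J)\varphi-\varphi_1^2=\sum_{i=1}^Nb_i(\varphi_{i+1}-\varphi_i)^2+\sum_{i=1}^N(2-a_i-b_{i-1}-b_i)\varphi_i^2.
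\end{equation}
We have $1-(i+1)/N\le\E b_i\le1$, and $\sqrt Nb_i$ is a $1$-Lipschitz function of a standard Gaussian vector. For deterministic $\varphi$ supported in $[1,L]$, it follows that
\begin{equation}\label{eq:test}
\E\mathcal Q(\varphi)\le\sum_i(\varphi_{i+1}-\varphi_i)^2+\frac{3L}N|\varphi|^2,\qquad\pr\big(\mathcal Q(\varphi)>\E\mathcal Q(\varphi)+r\big)\le e^{-cNr^2/\sum_i\varphi_i^4}.
\end{equation}
Let $\varphi^\ell_i=(1-(i-1)/\ell)_+$. This vector satisfies $\varphi^\ell_1=1$, $\sum_i(\varphi_i^\ell)^4\le|\varphi^\ell|^2\le\ell$ and $\E\mathcal Q(\varphi^\ell)\le1/\ell+3\ell^2/N$.

\begin{proof}[Proof of (i)]
For $t\ge1$, use Gaussian concentration of $\|W\|$. Let $t\le1$. Replace $b_i$ by $\tilde b_i=(1+b_i^2)/2\ge\max(b_i,\frac12)$, which can only raise the top eigenvalue. We have $\E\tilde b_i=1-i/(2N)$. Put
\[
d_i=a_i+(\tilde b_{i-1}-\E\tilde b_{i-1})+(\tilde b_i-\E\tilde b_i)+\sqrt t\,1_{\{i=1\}}.
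\]
By~\eqref{eq:form}, which holds for any value of $b_N$,
\[
y_1(1+\sqrt t)-2\le\sup_{|\varphi|=1}\Big\{\sum_i\Big(d_i-\frac{i-1}N\Big)\varphi_i^2-\frac12\sum_i(\varphi_{i+1}-\varphi_i)^2\Big\}.
\]
Let $\ell=\lceil t^{-1/2}\rceil$. Split the indices into blocks $I=(m\ell,(m+1)\ell]$ with $0\le m\ell<N$, padding the last block with zeros. Let $M_m$ be the largest absolute partial sum of the $d_i$ in block $m$. Write $|\varphi|_I$ and $|\nabla\varphi|_I$ for the Euclidean norms of $\varphi$ and of its increments within $I$. The total variation of $\varphi^2$ on $I$ is at most $2|\varphi|_I|\nabla\varphi|_I$. Summation by parts therefore gives
\[
\sum_{i\in I}d_i\varphi_i^2\le M_m\big(\ell^{-1}|\varphi|_I^2+4|\varphi|_I|\nabla\varphi|_I\big)\le(t+9M_m^2)|\varphi|_I^2+\tfrac12|\nabla\varphi|_I^2.
\]
So $y_1(1+\sqrt t)-2\le\max_m(t+9M_m^2-m\ell/N)$. This is at most $20t$ provided that $M_m\le\sqrt t+\sqrt{(t+m\ell/N)/18}$ for all $m$. By the maximal form of Bernstein's inequality, the $m$-th condition fails with probability at most $Ce^{-c(Nt^{3/2}+m)}$. Sum over $m$.
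\end{proof}

\begin{proof}[Proof of (ii)]
For $t\ge10$, use concentration of $\|W\|$. After changing the constants we may then assume $t\le1$. Let $\ell=\lceil C_1t^{-1/2}\rceil$. On each of the first $k$ blocks of length $\ell$, take a unit tent-shaped vector $\varphi$ that vanishes at both ends of the block. These vectors are orthogonal, both in the Euclidean sense and for the quadratic form of $J$.

By~\eqref{eq:test}, $\E\mathcal Q(\varphi)\le C/\ell^2+3k\ell/N$. This is at most $t/2$ if $C_1$, and then the constant in the hypothesis, are large enough. In that case also $k\ell\le N$. Since $\sum_i\varphi_i^4\le C/\ell$, the min-max principle gives $\pr(y_k<2-t)\le ke^{-cNt^{3/2}}$. Finally use $k\le Nt^{3/2}$.
\end{proof}

\begin{proof}[Proof of (iii)]
Take $\ell=\lceil4/q\rceil\le5/q$. Then $\E\mathcal Q(\varphi^\ell)\le q/2$. By~\eqref{eq:test}, $\mathcal Q(\varphi^\ell)\le3q/4$ outside an event of probability $e^{-cNq^3}$. Testing against $\varphi^\ell$ then gives $y_1(1+q)-2\ge q/(4\ell)\ge q^2/20$.
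\end{proof}

\begin{proof}[Proof of (iv)]
Interlacing gives $D_k\le y_1(1)-y_k$, so the first bound follows from (i) and (ii).

For the second, let $m(z)=e_1^\tp(z-J)^{-1}e_1$. This function is positive, decreasing and convex for $z>y_1$, and $m(y_1(1))=1$ almost surely. Set $\ell=\lfloor(N/k)^{1/3}\rfloor$ and $z=y_1(1)+\ell^{-2}$. Take the logarithmic derivative of $\det(z-J-\lambda e_1e_1^\tp)=\det(z-J)(1-\lambda m(z))$. Using convexity of $m$, we get
\[
\frac{D_k}{(z-y_k)^2}\le\sum_i\Big(\frac1{z-y_i(\lambda)}-\frac1{z-y_i}\Big)=\frac{\lambda|m'(z)|}{1-\lambda m(z)}\le\frac{\ell^2(1-m(z))}{1-\lambda}.
\]
By Cauchy--Schwarz, $1/m(z)\le(\varphi^\ell)^\tp(z-J)\varphi^\ell$. Therefore
\[
1-m(z)\le\frac1{m(z)}-1\le\mathcal Q(\varphi^\ell)_++\ell(z-2)_+.
\]
Since $\ell\le N^{1/3}$, part (i) and~\eqref{eq:test} give $\|1-m(z)\|_4\le C/\ell$. Parts (i) and (ii) give $\|z-y_k\|_8\le C/\ell^2$. By H\"older's inequality, $\|D_k\|_2\le C\ell^{-3}/(1-\lambda)\le Ck/(N(1-\lambda))$.
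\end{proof}

\end{document}
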